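\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Hamiltonian stable tori in toric K\"ahler--Einstein manifolds]{On Hamiltonian stable Lagrangian tori\\ in toric K\"ahler--Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hamiltonian stability of torus orbits in toric Fano manifolds. We prove that the minimal Lagrangian torus orbit of every compact toric K\"ahler--Einstein manifold is H-stable and rigid, which extends Oh's theorem on the Clifford torus in $\C P^n$. A weighted version holds in every toric Fano manifold with its K\"ahler--Ricci soliton. On the other hand, we exhibit a toric K\"ahler--Einstein manifold which has H-unstable orbits. The main tool is a sharp pointwise comparison of the K\"ahler metric with the flat metric of $\C^2$, in the direction orthogonal to the Hopf fibres.
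\end{abstract}

\maketitle

\section{Introduction}

Following Y.-G. Oh \cite{Oh1, Oh2}, we call a compact Lagrangian submanifold $L$ of a K\"ahler manifold {\it H-minimal} if its volume is stationary under Hamiltonian deformations, and {\it H-stable} if in addition the second variation under these deformations is nonnegative. When the ambient space is Einstein with ${\rm Ric}=\kappa g$ and $L$ is minimal, Oh showed that H-stability is equivalent to the bound $\lambda_1(L)\geq \kappa$ for the first nonzero eigenvalue of the Laplacian. For $\kappa>0$ this is a real restriction. It holds for $\R P^n$ and the Clifford torus in $\C P^n$ \cite{Oh1}, and for further homogeneous examples \cite{AO, BG, PP}, but it fails for some homogeneous minimal Lagrangians in complex hyperquadrics \cite{MO}. In all these cases the metric is explicit, and the answer is found by computing the spectrum.

A large supply of minimal Lagrangians comes from toric geometry. By Wang--Zhu \cite{WZ}, a toric Fano manifold is K\"ahler--Einstein exactly when the barycenter of its polytope is the origin. Such a manifold has exactly one minimal Lagrangian $T^n$-orbit $L_0$ (cf.\ \cite{Gol}), namely the monotone one, and $L_0$ is the counterpart of the Clifford torus. This leads to the following question: {\it is $L_0$ H-stable in every toric K\"ahler--Einstein manifold?} H. Ono \cite{Ono2} developed the second variation of torus orbits in toric K\"ahler manifolds, and proved that all of them are H-stable in $\C P^n$ and in products of two projective spaces. Kajigaya--Kunikawa \cite{KK} introduced a weighted version of the problem on Fano manifolds, and found stable examples for explicit toric metrics. As far as we know, the question has remained open beyond products of projective spaces, already for the blow-up of $\C P^2$ at three points. The difficulty is that the Einstein metric is in general known only through an existence theorem.

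A related problem is treated in Kajigaya's work on $\C H^n$ \cite{Kaj}. He identifies $\C H^n$ with $\C^n$ by an equivariant symplectic diffeomorphism, and observes that on each sphere the two metrics agree in the directions orthogonal to the Hopf fibres. The second variation is thereby reduced to the flat one, up to terms in the Reeb direction. He concludes that the monotone orbits are H-stable, while some other orbits are H-unstable for $n\geq 3$. In the present paper, we show that an inequality resembling half of this comparison holds on an arbitrary toric K\"ahler--Einstein manifold, and that this inequality is enough to answer the question.

Let us state the results. Let $v_1,\ldots,v_d\in\Z^n$ be the primitive generators of the rays of the fan. We denote by $\cR$ the set of {\it semisimple roots}, that is, of those $m\in \Z^n$ for which one of the numbers $m\cdot v_i$ is $1$, one is $-1$, and all the others vanish. An H-stable Lagrangian is called {\it rigid} if every null direction of the second variation is the normal part of a holomorphic Killing field.

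\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] Let $M$ be a compact toric K\"ahler--Einstein manifold with ${\rm Ric}=g$. Then the minimal orbit $L_0$ is H-stable and rigid. More precisely, $\lambda_1(L_0)\geq 1$, and equality holds if and only if $\cR\neq\emptyset$.
\item[(b)] In the same situation, all $T^n$-orbits sufficiently close to $L_0$ are H-stable and rigid, and $L_0$ minimizes volume among its $C^1$-small Hamiltonian deformations.
\item[(c)] There is a toric K\"ahler--Einstein manifold of complex dimension $5$ which contains an open set of H-unstable $T^5$-orbits.
\item[(d)] Let $M$ be any toric Fano manifold, equipped with its toric K\"ahler--Ricci soliton. Then the monotone orbit is H-stable for the weighted volume of \cite{KK}.
\end{enumerate}
\end{theorem}

See Theorem \ref{stable} and Propositions \ref{rigid}, \ref{unstable} and \ref{local} for details. Part (a) gives minimal Lagrangians with $\lambda_1>\kappa>0$, for example in the blow-up of $\C P^2$ at three points. This cannot happen in a homogeneous K\"ahler--Einstein manifold \cite{Ono1}. We do not decide whether $L_0$ minimizes volume in its whole Hamiltonian isotopy class.

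The proof goes as follows. Two toric divisors determine a $T^2$-action, whose moment map we compare with that of $\C^2$. We prove that the Killing field which is orthogonal to the Hopf fibres in $\C^2$ is never longer in $M$ than in $\C^2$ (Theorem \ref{key}). No information on the Hopf direction is needed. This is a second derivative estimate for a real Monge--Amp\`ere equation. The use of the maximum principle for such estimates goes back to Caffarelli \cite{Caf}, and Klartag \cite{Kla} applied it to bound the Hessian for the same equation as ours. The new point is to differentiate in a direction which moves with the point. This produces the sharp constant which Oh's criterion requires.

\section{Preliminaries}

In this section, we fix coordinates on a toric Fano manifold and compute the second variation of its orbits. We refer to \cite{BB, WZ} for the standard facts used here.

Let $M$ be a toric Fano manifold of complex dimension $n$, and $T^n=\R^n/2\pi\Z^n$. We set
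\begin{align*}
\ell_i(y):=1+v_i\cdot y,\qquad P:=\{y\in\R^n;\ \ell_i(y)\geq 0\ \text{for}\ i=1,\ldots,d\}.
\end{align*}
Let $\omega\in 2\pi c_1(M)$ be a $T^n$-invariant K\"ahler form, and write the coordinates of the open orbit $(\C^*)^n$ as $z_j=\exp(x_j/2+\sqrt{-1}\theta_j)$. There we have $\omega=\sqrt{-1}\partial\overline{\partial}\psi$ for a strictly convex function $\psi(x)$, which can be normalized so that
\begin{align}\label{MA}
\log\det D^2\psi=h-\psi
\end{align}
for a smooth invariant function $h$ on $M$. The moment map $y=\nabla\psi(x)$ is a diffeomorphism from $\R^n$ onto the interior of $P$. The metric is Einstein with ${\rm Ric}=g$ if $h$ is constant, and it is a K\"ahler--Ricci soliton if $h$ is an affine function of $y$. By \cite{WZ}, every toric Fano manifold carries a metric of the latter type.

We put $G:=D^2\psi$ and $U:=G^{-1}$. Then
\begin{align}\label{metric}
\omega=\sum_j dy_j\wedge d\theta_j,\qquad g=\tfrac12 U(dy,dy)+2G(d\theta,d\theta).
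\end{align}
The Killing field generated by $v\in\R^n$ has squared length $2G(v,v)$, so $G$ is bounded. Since $0$ is an interior point of $P$, we have $\psi(x)\to\infty$ as $|x|\to\infty$.

We denote by $L_y$ the orbit over an interior point $y\in P$. It is a flat torus, and the eigenvalue of its Laplacian on $e^{\sqrt{-1}m\cdot\theta}$, $m\in\Z^n$, is $\frac12U_y(m,m)$. We use the weighted volume
\begin{align*}
\Vol_h(L):=\int_L e^{-h/2}dv_g
\end{align*}
of \cite{KK}, which is a constant multiple of the usual volume in the Einstein case. Let $F$ denote $\psi$ regarded as a function of $y$. By \eqref{MA},
\begin{align}\label{F}
F=\log\det U+h,\qquad \nabla_yF=Uy.
\end{align}
The weighted volume of $L_y$ is a constant multiple of $e^{-F(y)/2}$. Hence $L_0$ is the only orbit which is stationary for $\Vol_h$ under all deformations.

For a function $\varphi$ on $T^n$ with small gradient, we set
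\begin{align*}
L_{y,\varphi}:=\{(y+\nabla\varphi(\theta),\theta);\ \theta\in T^n\}.
\end{align*}
By \eqref{metric}, any Hamiltonian deformation of $L_y$ is of the form $L_{y,\varphi_s}$ for small $s$, with $\varphi_0=0$. In the unweighted case, the next lemma is a version of Ono's formula \cite{Ono2}.

\begin{lemma}\label{svf}
Each orbit $L_y$ is H-minimal for $\Vol_h$. If $d\varphi_s/ds|_{s=0}=\sum_m c_me^{\sqrt{-1}m\cdot\theta}$, then
\begin{align*}
\frac{d^2}{ds^2}\Big|_{s=0}\Vol_h(L_{y,\varphi_s})=\frac14\Vol_h(L_y)\sum_{m\in\Z^n}Q_y(m)|c_m|^2,
\end{align*}
where
\begin{align}\label{Q}
Q_y(m):=U(m,m)^2+(\partial_mF)^2-2\partial_m^2F
\end{align}
and $\partial_m$ is the derivative with respect to $y$ in the direction $m$. In particular,
\begin{align}\label{Q0}
Q_0(m)=U_0(m,m)\big(U_0(m,m)-2\big).
\end{align}
\end{lemma}

\begin{proof}
The metric induced on $L_{y,\varphi}$ is $2G+\frac12D^2\varphi\,U D^2\varphi$. Thus, by \eqref{F},
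\begin{align}\label{vol}
\Vol_h(L_{y,\varphi})=2^{n/2}\int_{T^n}e^{-F/2}\det\Big(I+\frac14(UD^2\varphi)^2\Big)^{1/2}d\theta,
\end{align}
where $F$ and $U$ are evaluated at $y+\nabla\varphi$. Up to terms of third order in $(\nabla\varphi,D^2\varphi)$, the integrand is $e^{-F(y)/2}$ times
\begin{align*}
1-\frac12\partial_{\nabla\varphi}F+\frac18\Big\{\tr(UD^2\varphi)^2+(\partial_{\nabla\varphi}F)^2-2D^2F(\nabla\varphi,\nabla\varphi)\Big\},
\end{align*}
with coefficients evaluated at $y$. The linear term integrates to zero, and Parseval's identity gives \eqref{Q}. At $y=0$, \eqref{F} gives $\nabla_y F=0$ and $D_y^2F=U$, which proves \eqref{Q0}.
\end{proof}

\section{Comparison with $\C^2$}

The purpose of this section is to prove Theorem \ref{key}, from which we shall deduce $U_0(m,m)\geq 2$.

\subsection{The flat model}
Suppose for the moment that $v_1,\ldots,v_n$ span a cone of the fan. Near the corresponding fixed point, $M$ is equivariantly symplectomorphic to an open set of $\C^n$, and $\ell_i$ becomes $\frac12|\zeta_i|^2$. In the basis $v_1,\ldots,v_n$, the flat metric has $G_{ij}=\ell_i\delta_{ij}$. The metrics of $\C P^n$ and $\C H^n$ have
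\begin{align*}
G_{ij}=\ell_i\delta_{ij}-c\,\ell_i\ell_j
\end{align*}
with $c>0$ and $c<0$, respectively. In the $(\zeta_1,\zeta_2)$-plane, the Hopf fibres are generated by $v_1+v_2$, and the orthogonal direction is $\ell_2v_1-\ell_1v_2$. On the latter vector, all three metrics take the same value
\begin{align*}
G(\ell_2v_1-\ell_1v_2,\ \ell_2v_1-\ell_1v_2)=\ell_1\ell_2(\ell_1+\ell_2).
\end{align*}
This is the agreement of horizontal metrics used in \cite[Section 3]{Kaj}. We shall show that, in general, the left hand side is bounded by the right hand side. The two divisors need not intersect for this.

\subsection{The comparison theorem}
Throughout this subsection, $\psi$ is a smooth function on $\R^n$ with the following properties:
\begin{itemize}
\item[(i)] $D^2\psi>0$, both $\nabla\psi$ and $D^2\psi$ are bounded, and $\psi(x)\to\infty$ as $|x|\to\infty$.
\item[(ii)] $\log\det D^2\psi=\rho(\nabla\psi)-\psi$, where $\rho$ is smooth and convex on a neighborhood of the closure of $\nabla\psi(\R^n)$.
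\end{itemize}
We regard $G=D^2\psi$ as a Riemannian metric on $\R^n$, and denote its inner product, norm and gradient by $\langle\,,\rangle$, $|\cdot|$ and $\grad$. For a vector $v$, we write $\partial_v$ for the derivative with respect to $x$ in the direction $v$, and define a self-adjoint operator $T_v$ by $\langle T_vv',v''\rangle=D^3\psi(v,v',v'')$. Its Hilbert--Schmidt norm is denoted by $|T_v|$. We set
\begin{align*}
\cL:=\sum_{j,k}U^{jk}\partial_j\partial_k-\sum_k\rho_k(\nabla\psi)\partial_k,
\end{align*}
so that $\cL(uu')=u\cL u'+u'\cL u+2\langle\grad u,\grad u'\rangle$.

\begin{lemma}\label{basic}
For constant vectors $v, v'$ and $\ell:=1+\partial_v\psi$, we have the following:
\begin{itemize}
\item[(a)] $\grad \ell=v$ and $\grad\langle v,v'\rangle=T_vv'$.
\item[(b)] $\cL\ell=1-\ell$ and $\cL|v|^2\geq |T_v|^2-|v|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from the definitions. Differentiating (ii) once in the direction $v$, we get $\cL\partial_v\psi=-\partial_v\psi$. Differentiating once more, we get
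\begin{align*}
\cL|v|^2=|T_v|^2+D^2\rho(Gv,Gv)-|v|^2.
\end{align*}
The middle term is nonnegative since $\rho$ is convex.
\end{proof}

Now, let $v_1,v_2$ be any two constant vectors such that $\ell_a:=1+\partial_{v_a}\psi>0$ for $a=1,2$. We put
\begin{gather*}
s:=\ell_1+\ell_2,\qquad t:=\frac{\ell_1}{s},\qquad \tau:=1-2t,\\
w:=v_1+v_2,\qquad \xi:=v_1-tw=\frac{\ell_2v_1-\ell_1v_2}{s},\qquad \sigma:=\frac{\langle\xi,w\rangle}{s}.
\end{gather*}
The squared length of $\xi$, its value in the flat model, and their ratio are
\begin{align*}
f:=|\xi|^2,\qquad f_0:=st(1-t),\qquad \mu:=f/f_0.
\end{align*}

\begin{lemma}\label{diff}
At a point where $f>0$, let $\nu:=w-(\sigma s/f)\xi$ be the component of $w$ orthogonal to $\xi$. Then
\begin{align}\label{diffineq}
f_0\Big(\cL\mu+\frac2s\partial_\nu\mu\Big)\geq \frac12\mu(\mu-1)(1+\tau^2)+2(\mu-1)\tau\sigma+3\sigma^2.
\end{align}
\end{lemma}

\begin{proof}
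By Lemma \ref{basic}, we have $\grad s=w$ and $\cL s=2-s$. Applying $\grad$ and $\cL$ to $\ell_1=st$, we obtain
\begin{align*}
\grad t=\frac{\xi}{s},\qquad \cL t=\frac{\tau-2\sigma}{s}.
\end{align*}
Since $4t(1-t)=1-\tau^2$ and $f/s=\mu t(1-t)$, it follows that
\begin{align}\label{f0}
\grad f_0=\tau\xi+t(1-t)w,\qquad \cL f_0+f_0=\frac{1+\tau^2}{2}-\mu\frac{1-\tau^2}{2}.
\end{align}
Next, we differentiate $f=|v_1-tw|^2$, which depends on $x$ through both $G$ and $t$. Writing $T:=T_\xi$, we see from the chain rule and Lemma \ref{basic} that
\begin{align}
\grad f&=T\xi-2\sigma\xi,\label{gradf}\\
\cL f+f&\geq |T|^2-\frac4s\langle T\xi,w\rangle+\frac{2f}{s^2}|w|^2-2\sigma(\tau-2\sigma).\label{Lf}
\end{align}

Let us decompose $f_0\grad\mu=\grad f-\mu\grad f_0$ as $\beta\xi+E$ with $E\perp\xi$. By \eqref{f0} and \eqref{gradf},
\begin{align*}
T\xi=(\alpha+\beta)\xi+\frac fs\nu+E,\qquad\text{where}\quad \alpha:=\mu\tau+3\sigma.
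\end{align*}
As $T$ is self-adjoint, the part of $T\xi$ orthogonal to $\xi$ contributes twice to $|T|^2$. Thus we have
\begin{align*}
|T|^2&\geq(\alpha+\beta)^2+\frac2f\Big|\frac fs\nu+E\Big|^2,\\
\frac4s\langle T\xi,w\rangle&=4(\alpha+\beta)\sigma+\frac4s\Big\langle\frac fs\nu+E,\nu\Big\rangle,\\
\frac{2f}{s^2}|w|^2&=2\sigma^2+\frac{2f}{s^2}|\nu|^2.
\end{align*}
When these are substituted in \eqref{Lf}, the terms containing $\nu$ or $E$ add up to $2|E|^2/f\geq0$. Therefore,
\begin{align}\label{Lf2}
\cL f+f&\geq(\alpha+\beta)^2-4(\alpha+\beta)\sigma+6\sigma^2-2\tau\sigma\\
&\geq\mu^2\tau^2+2(\mu-1)\tau\sigma+3\sigma^2+2\beta(\mu\tau+\sigma).\nonumber
\end{align}
On the other hand, \eqref{f0} gives
\begin{align}\label{cross}
\langle\grad f_0,\grad\mu\rangle=\beta(\mu\tau+\sigma)+\frac{\langle\nu,E\rangle}{s}=\beta(\mu\tau+\sigma)+\frac{f_0}{s}\partial_\nu\mu.
\end{align}
Inserting \eqref{f0}, \eqref{Lf2} and \eqref{cross} into the identity
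\begin{align*}
f_0\cL\mu=(\cL f+f)-\mu(\cL f_0+f_0)-2\langle\grad f_0,\grad\mu\rangle,
\end{align*}
we obtain \eqref{diffineq}.
\end{proof}

\begin{theorem}\label{key}
Suppose $\psi$ satisfies {\rm (i)} and {\rm (ii)}. Let $v_1,v_2\in\R^n$ be vectors such that $\ell_a=1+\partial_{v_a}\psi\geq0$ on $\R^n$ for $a=1,2$. Then, at every point,
\begin{align}\label{comp}
D^2\psi(\ell_2v_1-\ell_1v_2,\ \ell_2v_1-\ell_1v_2)\leq\ell_1\ell_2(\ell_1+\ell_2).
\end{align}
In particular, at the minimum point of $\psi$,
\begin{align}\label{center}
D^2\psi(v_1-v_2,v_1-v_2)\leq2.
\end{align}
\end{theorem}

\begin{proof}
It is enough to prove \eqref{comp} for the vectors $(1-\varepsilon)v_a$ and let $\varepsilon\to0$. Thus we may assume $\ell_a\geq\varepsilon>0$. Then $f_0\geq\varepsilon/2$, and $\mu$ is bounded by (i). We have to show $\mu\leq1$.

Suppose $\overline\mu:=\sup\mu>1$. For $\delta>0$, the function $\mu-\delta\psi$ attains its maximum at some point $x_\delta$. Since $\psi$ is bounded below, $\mu(x_\delta)\to\overline\mu$ as $\delta\to0$, and so $\mu(x_\delta)>1$ for small $\delta$. At $x_\delta$, we have
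\begin{align*}
\cL\mu+\frac2s\partial_\nu\mu\leq\delta\Big(\cL\psi+\frac2s\partial_\nu\psi\Big).
\end{align*}
The function $\cL\psi=n-\nabla\rho(\nabla\psi)\cdot\nabla\psi$ is bounded. The Euclidean components of $\nu=w-f^{-1}\langle\xi,w\rangle\xi$ at $x_\delta$ are also bounded, because $f>f_0\geq\varepsilon/2$ there and $G$ is bounded. Hence the left hand side of \eqref{diffineq} at $x_\delta$ is at most $C\delta$, with $C$ independent of $\delta$.

For $\mu>1$, minimizing over $\sigma$ shows that the right hand side of \eqref{diffineq} is at least
\begin{align*}
(\mu-1)\Big\{\frac{\mu(1+\tau^2)}{2}-\frac{(\mu-1)\tau^2}{3}\Big\}\geq\frac12\mu(\mu-1).
\end{align*}
Letting $\delta\to0$, we get $\overline\mu(\overline\mu-1)\leq0$, a contradiction. This proves \eqref{comp}. At the minimum point of $\psi$ we have $\ell_1=\ell_2=1$, which gives \eqref{center}.
\end{proof}

Equality holds identically in \eqref{comp} for any two toric divisors of $\C P^n$.

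\section{The torus orbits in toric Fano manifolds}

In this section, we return to the notation of Section 2 and prove Theorem \ref{main}.

\subsection{Hamiltonian stability of the monotone torus}
The following statement covers both Einstein metrics and solitons.

\begin{theorem}\label{stable}
Let $M$ be a toric Fano manifold with an invariant K\"ahler form $\omega\in2\pi c_1(M)$. Suppose that $h=\rho(y)$, where $\rho$ is smooth and convex near $P$. Then, for every $m\in\Z^n\setminus\{0\}$,
\begin{align}\label{width}
U_0(m,m)\geq\frac12\Big(\max_i m\cdot v_i-\min_i m\cdot v_i\Big)^2\geq2,
\end{align}
and $U_0(m,m)=2$ is possible only if $m\in\cR$. In particular, $\lambda_1(L_0)\geq1$ and $L_0$ is H-stable for $\Vol_h$.
\end{theorem}

\begin{proof}
By Section 2, $\psi$ satisfies (i) and (ii), and Theorem \ref{key} applies to any pair of the vectors $v_1,\ldots,v_d$. Hence, by \eqref{center} and the Cauchy--Schwarz inequality,
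\begin{align}\label{CS}
\big(m\cdot(v_j-v_i)\big)^2\leq U_0(m,m)\,G_0(v_j-v_i,v_j-v_i)\leq2U_0(m,m)
\end{align}
for all $i,j$. Since the fan is complete, the integers $m\cdot v_i$ take both a positive and a negative value. This proves \eqref{width}, and the H-stability follows from \eqref{Q0}.

Suppose $U_0(m,m)=2$. Then all $m\cdot v_i$ belong to $\{-1,0,1\}$. For every pair $(i,j)$ with $m\cdot v_i=-1$ and $m\cdot v_j=1$, equality holds in \eqref{CS}. Thus $v_j-v_i$ is proportional to $U_0m$, and pairing with $m$ shows $v_j-v_i=U_0m$. If we fix $i$, this determines $j$, and vice versa. Therefore the pair is unique, that is, $m\in\cR$.
\end{proof}

Taking $\rho$ affine, we obtain Theorem \ref{main} (d).

\begin{remark}
The proof of \eqref{width} uses only the equation for $\psi$ and the integrality of the $v_i$. It therefore applies to the singular toric Fano varieties with K\"ahler--Einstein metrics constructed in \cite{BB}. In that case the boundedness of $D^2\psi$ is provided by Klartag's estimate \cite{Kla}, which states that $\Delta\psi\leq2\max_{y\in P}\|y\|^2$ for the Euclidean Laplacian and norm.
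\end{remark}

\subsection{Rigidity}
From now on, we assume that the metric is Einstein. We recall two classical facts. By Demazure \cite{Dem}, if $m\cdot v_i=-1$ and $m\cdot v_k\geq0$ for $k\neq i$, then
\begin{align*}
X_m:=z^m\sum_j(v_i)_j\,z_j\frac{\partial}{\partial z_j}
\end{align*}
extends to a holomorphic vector field on $M$. By Matsushima \cite{Mat}, the Lie algebra of holomorphic vector fields on $M$ is the complexification of the Lie algebra of Killing fields.

\begin{proposition}\label{rigid}
Let $m\in\cR$. On every orbit $L_y$, the functions $\cos(m\cdot\theta)$ and $\sin(m\cdot\theta)$ are restrictions of Hamiltonians of holomorphic Killing fields, and $Q_y(m)=0$. Consequently, $L_y$ is H-stable and rigid for all $y$ in a neighborhood of $0$.
\end{proposition}

\begin{proof}
Let $i$ be the index with $m\cdot v_i=-1$. By Matsushima's theorem, there is a smooth function $\chi$ on $M$ with $\iota_{X_m}\omega=\sqrt{-1}\,\overline\partial\chi$, whose real and imaginary parts are Hamiltonians of holomorphic Killing fields. After subtracting a constant, $\chi$ has weight $m$ under $T^n$. On the open orbit, we also have $\iota_{X_m}\omega=\sqrt{-1}\,\overline\partial(z^m\ell_i)$. Hence $\chi=z^m(\ell_i+c)$ for a constant $c$. Along the $i$-th toric divisor, $z^m$ has a pole and $\ell_i$ vanishes, so $c=0$. Thus the restriction of $\chi$ to $L_y$ is a nonzero multiple of $e^{\sqrt{-1}m\cdot\theta}$. Since Killing fields preserve volume, Lemma \ref{svf} gives $Q_y(m)=0$.

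It remains to consider $m\notin\cR\cup\{0\}$. By \eqref{Q}, we have $Q_y(m)\geq c_1\|m\|^4-c_2\|m\|^2$ with $c_1>0$, uniformly for $y$ near $0$. So $Q_y(m)>0$ outside a fixed finite set of $m$. For each $m\notin\cR\cup\{0\}$ in this finite set, $Q_0(m)>0$ by Theorem \ref{stable}, and hence $Q_y(m)>0$ for $y$ near $0$.
\end{proof}

By \eqref{Q0}, the proposition shows $U_0(m,m)=2$ for $m\in\cR$. Together with Theorem \ref{stable}, this proves Theorem \ref{main} (a) and the first assertion of (b).

For example, the blow-up of $\C P^2$ at three points in general position has the rays $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$. A nonzero $m$ is orthogonal to at most two of them, so $\cR=\emptyset$. Thus $\lambda_1(L_0)>1$ for the Einstein metric of this surface.

\subsection{H-unstable orbits}
In contrast to $\C P^n$, the stability does not extend to all orbits. Let $M$ be the projective bundle $\mathbb{P}(\mathcal{O}\oplus\mathcal{O}(2,-2))$ over $\C P^2\times\C P^2$. Its facets are defined by the affine functions $1\pm r$, $p_0,p_1,p_2$, $q_0,q_1,q_2$, where
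\begin{align*}
p_0+p_1+p_2=A:=3+2r,\qquad q_0+q_1+q_2=B:=3-2r,
\end{align*}
and $y=(p_1-1,p_2-1,q_1-1,q_2-1,r)$. The K\"ahler--Einstein metric of $M$ is due to Koiso--Sakane \cite{KS}. In these coordinates, it is given by
\begin{gather*}
U=\sum_i\frac{dp_i^2}{p_i}-\frac{dA^2}{A}+\sum_j\frac{dq_j^2}{q_j}-\frac{dB^2}{B}+\frac{dr^2}{\phi(r)},\qquad \phi:=\frac{(AB)^3-125}{24(AB)^2},\\
F=\log(AB)-\sum_i\log p_i-\sum_j\log q_j-\log\phi+{\rm const}.
\end{gather*}
Indeed, the equation $\nabla_yF=Uy$ reduces to $((AB)^2\phi)'=-r(AB)^2$, and the smoothness at $r=\pm1$ amounts to $\phi(\pm1)=0$ and $\phi'(\pm1)=\mp1$.

\begin{proposition}\label{unstable}
Let $y_*$ be a relative interior point of the facet $\{r=-1\}$ with $p_2>15/16$. Then all orbits $L_y$ with $y$ sufficiently close to $y_*$ are H-unstable.
\end{proposition}

\begin{proof}
We take $m=(0,-2,1,0,-1)$, so that
\begin{align*}
\partial_mr=-1,\qquad\partial_m(p_0,p_1,p_2)=(0,0,-2),\qquad\partial_m(q_0,q_1,q_2)=(1,1,0).
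\end{align*}
Put $\ell=1+r$ and write $\phi=\ell+b\ell^2+O(\ell^3)$. As $y\to y_*$, we see
\begin{align*}
U(m,m)&=\frac1\ell-b+\frac4{p_2}-\frac4A+\frac1{q_0}+\frac1{q_1}-\frac4B+O(\ell),\\
\partial_mF&=\frac1\ell+b+\frac2{p_2}-\frac2A-\frac1{q_0}-\frac1{q_1}+\frac2B+O(\ell),\\
\partial_m^2F&=\frac1{\ell^2}+O(1).
\end{align*}
Therefore, by \eqref{Q},
\begin{align*}
Q_y(m)=\frac2\ell\Big(\frac6{p_2}-\frac6A-\frac2B\Big)+O(1).
\end{align*}
At $y_*$ we have $A=1$ and $B=5$, so the expression in parentheses is negative when $p_2>15/16$.
\end{proof}

This proves Theorem \ref{main} (c). At the vertex where $1+r,q_0,q_1,p_0,p_1$ vanish, our $m$ is the mode $(-1,1,1,0,0)$, which is also the one responsible for the instability in $\C H^n$ \cite{Kaj}.

\subsection{Remarks on the volume minimizing property}
The following proposition completes the proof of Theorem \ref{main} (b).

\begin{proposition}\label{local}
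Let $M$ be a compact toric K\"ahler--Einstein manifold. If $\|\varphi\|_{C^2}$ is sufficiently small, then $\Vol(L_{0,\varphi})\geq\Vol(L_0)$. Equality holds only if $L_{0,\varphi}$ is the image of $L_0$ under a holomorphic isometry.
\end{proposition}

\begin{proof}
We normalize functions on $T^n$ to have mean zero. Let $\cN$ be the span of $\cos(m\cdot\theta)$ and $\sin(m\cdot\theta)$ for $m\in\cR$. By Proposition \ref{rigid}, we can choose a holomorphic Killing field, depending linearly on $\eta\in\cN$, whose normal part along $L_0$ is the variational field of $L_{0,s\eta}$. Let $k_\eta$ be its time-one flow.

For small $(\eta,\varphi)\in\cN\times C^2$, we have $k_\eta(L_{0,\varphi})=L_{0,\Theta(\eta,\varphi)}$, where $\Theta$ is continuous with values in $C^2$ and $\Theta(\eta,0)=\eta+O(\|\eta\|^2)$. By the Brouwer degree, for each small $\varphi$ there is $\eta$ such that $\Theta=\Theta(\eta,\varphi)$ is $L^2$-orthogonal to $\cN$, and we can take $\eta\to0$ as $\varphi\to0$.

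For $m\notin\cR\cup\{0\}$, Theorem \ref{stable} and \eqref{Q0} give $Q_0(m)\geq c\|m\|^4$ with $c>0$. Hence the Taylor expansion of \eqref{vol} yields
\begin{align*}
\Vol(L_{0,\varphi})-\Vol(L_0)=\Vol(L_{0,\Theta})-\Vol(L_0)\geq\big(c'-C\|\Theta\|_{C^2}\big)\|\Theta\|_{W^{2,2}}^2
\end{align*}
with $c'>0$. For small $\varphi$, this is positive unless $\Theta=0$.
\end{proof}

Our method gives no information on large Hamiltonian deformations. For $M=\C P^n$, the following problem is Oh's conjecture on the Clifford torus \cite{Oh2}.

\begin{problem}
Does the minimal orbit $L_0$ of a toric K\"ahler--Einstein manifold have the least volume in its Hamiltonian isotopy class?
\end{problem}

\end{document}
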